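\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\title{A short existence proof for coupled K\"ahler-Ricci solitons on toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\Vol{\operatorname{Vol}}
\newcommand\tr{\operatorname{tr}}
\newcommand\DF{\operatorname{DF}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hultgren's barycenter criterion for coupled K\"ahler-Einstein metrics, and more generally coupled K\"ahler-Ricci solitons, on toric Fano manifolds. The metrics are obtained as a fixed point of a map defined by the Calabi-Yau theorem. The $C^0$-estimate comes from integrating the tangent plane inequality for a convex function, and the linearized system is never used.
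\end{abstract}

\section{Introduction}
A Fano manifold need not carry a K\"ahler-Einstein metric, and the exact obstruction is the algebraic condition of K-polystability \cite{CDS,Tian}. For toric manifolds the answer can be read off from a polytope. Wang and Zhu \cite{WangZhu} showed that a K\"ahler-Ricci soliton always exists, and that it is K\"ahler-Einstein precisely when the anticanonical polytope has barycenter zero.

Hultgren and Witt Nystr\"om \cite{HWN} proposed a version of this problem with several unknown metrics. A \emph{decomposition of $c_1(X)$} is a tuple $(\alpha_1,\ldots,\alpha_k)$ of K\"ahler classes with sum $c_1(X)$. K\"ahler forms $\omega_i\in\alpha_i$ are called \emph{coupled K\"ahler-Einstein} if
\begin{equation}
\label{eq:cKE}
\Ric\omega_i=\sum_j\omega_j,\qquad i=1,\ldots,k.
\end{equation}
They extended K-polystability to decompositions, proved that it is necessary for solving \eqref{eq:cKE}, and conjectured that it is sufficient. Hultgren \cite{Hultgren} settled the toric case. The purpose of this note is to give a simpler proof of his theorem.

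Throughout, $X$ is a toric Fano manifold of dimension $n$, and \emph{invariant} means $(S^1)^n$-invariant. Let $D_l$ be the invariant prime divisors and $v_l\in\Z^n$ the primitive generators of the corresponding rays. Any decomposition of $c_1(X)$ can be written as $\alpha_i=\sum_l a_{il}[D_l]$ with $\sum_i a_{il}=1$ for every $l$. Its \emph{associated polytopes} are
$$ P_i=\{p\in\R^n:\langle p,v_l\rangle\geq -a_{il}\textnormal{ for all } l\}. $$
Their Minkowski sum is the anticanonical polytope $P$, which has the origin in its interior. We write $b(P_i)$ for the barycenter of $P_i$.

\begin{theorem}[\cite{Hultgren}]
\label{thm:cYTD}
For a decomposition $(\alpha_i)$ of $c_1(X)$ with associated polytopes $P_i$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] there are coupled K\"ahler-Einstein metrics $\omega_i\in\alpha_i$;
\item[(b)] $(\alpha_i)$ is K-polystable, as defined in \cite{HWN};
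\item[(c)] $\sum_i b(P_i)=0$.
\end{itemize}
\end{theorem}

\begin{remark}
The implication (a)$\Rightarrow$(b) is the theorem of \cite{HWN} mentioned above. It holds on every Fano manifold, and we quote it, as \cite{Hultgren} does. The definition behind (b), recalled in Section~\ref{sec:TestConfigurations}, is formulated for rational classes. We therefore prove (a)$\Leftrightarrow$(c) directly, for all real classes and with no invariance assumed in (a).
\end{remark}

The substance of the theorem is (c)$\Rightarrow$(a). Our argument for it also gives the second theorem of \cite{Hultgren}, which concerns solitons. We identify $V\in\R^n$ with the \emph{toric vector field} $\sum_m V^m z_m\,\partial/\partial z_m$ on $X$ and put
$$ \Vol_V(P_i)=\int_{P_i}e^{\langle V,p\rangle}dp,\qquad
\mathcal A_{P_i}(V)=\frac{1}{\Vol_V(P_i)}\int_{P_i}p\,e^{\langle V,p\rangle}dp. $$

\begin{theorem}[\cite{Hultgren}]
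\label{thm:Soliton}
Let $(\alpha_i)$ and $P_i$ be as above and let $V_1,\ldots,V_k$ be toric vector fields. The system
\begin{equation}
\label{eq:Soliton}
\Ric\omega_i-L_{V_i}\omega_i=\sum_j\omega_j,\qquad i=1,\ldots,k,
\end{equation}
is solved by some invariant K\"ahler forms $\omega_i\in\alpha_i$ if and only if
\begin{equation}
\label{eq:Condition}
\sum_i\mathcal A_{P_i}(V_i)=0.
\end{equation}
\end{theorem}

To describe the proof, fix invariant K\"ahler forms $\theta_i\in\alpha_i$, invariant functions $g_i$ with $dd^cg_i=L_{V_i}\theta_i$, and an invariant volume form $\mu_0$ with Ricci form $\sum_i\theta_i$. Explicit choices of $g_i$ and $\mu_0$ are made in Section~\ref{sec:Reduction}. Choose $0<r<R$ such that $P$ lies between the balls of radii $r$ and $R$ about the origin, and set
$$ t_0=\frac{r}{2(r+R)},\qquad s=s(t)=\min(1,t/t_0). $$
For $t\in[0,1]$ we consider the system
\begin{equation}
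\label{eq:Path}
(\theta_i+dd^c\phi_i)^n=c_i\,e^{-s(g_i+V_i(\phi_i))-t\sum_j\phi_j}\mu_0,\qquad \int_X\phi_i\,\theta_i^n=0.
\end{equation}
By a \emph{solution} we mean a tuple of smooth invariant functions, with $\omega_i:=\theta_i+dd^c\phi_i>0$, that satisfies \eqref{eq:Path} for all $i$ and some constants $c_i>0$. Existence in Theorem~\ref{thm:Soliton} is the combination of the next two statements.

\begin{theorem}
\label{thm:C0}
If \eqref{eq:Condition} holds, then the solutions of \eqref{eq:Path} with $t\in[0,1)$ are uniformly bounded in $C^0(X)$.
\end{theorem}

\begin{theorem}
\label{thm:Reduction}
If the solutions of \eqref{eq:Path} with $t\in[0,1)$ are uniformly bounded in $C^0(X)$, then \eqref{eq:Soliton} is solved by invariant K\"ahler forms $\omega_i\in\alpha_i$.
\end{theorem}

The proof in \cite{Hultgren}, which builds on \cite{Pingali}, and its extension in \cite{DH} use the continuity method. There is also a general existence theorem for rational decompositions \cite{FH}, which relies on pluripotential theory and the algebraic theory of K-stability. Compared with \cite{Hultgren}, our proof saves work in three places.
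\begin{itemize}
\item Openness, which requires a Weitzenb\"ock formula and an eigenvalue estimate for the linearized system, is not needed. Neither is Zhu's soliton version of the Calabi-Yau theorem \cite{Zhu}. We freeze the whole right hand side of \eqref{eq:Path}, solve $k$ ordinary Calabi-Yau equations, and apply the Leray-Schauder theorem.
\item The Laplacian estimate treats one metric at a time. In the Chern-Lu inequality the coupling term has a favorable sign and is discarded.
\item The core of the Wang-Zhu estimate is a volume bound for sublevel sets of convex functions, proved by affine normalization and the comparison principle, followed by a co-area argument. We replace both by Lemma~\ref{lemma:Growth}, whose proof is a few lines long.
\end{itemize}

\begin{remark}
Several of the ideas used here come from elsewhere. Fixed point arguments for Monge-Amp\`ere equations appear in \cite{EGZ}, and Liu \cite{LiuA,LiuB} recently used one in place of the continuity method for constant scalar curvature metrics. Our map is a variant of the one defining the Ricci iteration \cite{Rub08,Takahashi}, and a second parameter $s$ is also used in \cite{DH}. For the Chern-Lu inequality as a source of Laplacian estimates see \cite{JMR}, and \cite[Section~3]{JP} in the case of weighted solitons. A growth estimate of the same kind as Lemma~\ref{lemma:Growth}, for the moment measures of \cite{CEK}, is \cite[Proposition~3.5]{BR}, and the integral in that lemma is the norm defining the polar projection body of a log-concave function (see \cite{ABG}). The way \eqref{eq:Condition} locates the minimum point of the potential, and the final use of Morrey's inequality, follow \cite{WangZhu,Donaldson,Hultgren}.
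\end{remark}

Section~\ref{sec:Reduction} proves Theorem~\ref{thm:Reduction}. Section~\ref{sec:C0} rewrites \eqref{eq:Path} on $\R^n$. Theorems~\ref{thm:C0} and~\ref{thm:Soliton} are then proved in Section~\ref{sec:Estimates}, and Theorem~\ref{thm:cYTD} in Section~\ref{sec:TestConfigurations}. No result of \cite{Hultgren} is used.

\section{Fixed points and higher order estimates}
\label{sec:Reduction}
We use $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and, locally, $\Ric\omega=-dd^c\log\omega^n$. The letter $C$ denotes constants that may change from line to line but depend neither on $t$ nor on the solution.

Invariant functions on the open orbit $(\C^*)^n$ are regarded as functions of $x=(\log|z_1|^2,\ldots,\log|z_n|^2)\in\R^n$. The volume form
$$ \Omega=\prod_m\frac{\sqrt{-1}}{2\pi}\frac{dz_m\wedge d\bar z_m}{|z_m|^2} $$
pushes forward to $dx$. An invariant function $f$ satisfies
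$$ (dd^cf)^n=n!\det(D^2f)\,\Omega,\qquad V(f)=\langle V,\nabla f\rangle $$
for every toric vector field $V$. The Lie derivative $L_V$ commutes with $dd^c$, and on invariant tensors it equals $L_{\operatorname{Re}V}$.

By the standard description of toric K\"ahler metrics (see \cite{Guillemin} and \cite[Section~3]{BB}), we can write $\theta_i=dd^ch_i$ on $(\C^*)^n$, where the smooth functions $h_i$ on $\R^n$ have the following properties.
\begin{itemize}
\item[(T1)] The difference between $h_i$ and $\rho_i(x):=\sup_{p\in P_i}\langle p,x\rangle$ is bounded.
\item[(T2)] If $\phi\in C^\infty(X)$ is invariant and $\theta_i+dd^c\phi>0$, then $D^2(h_i+\phi)>0$. The gradient $\nabla(h_i+\phi)$ is a diffeomorphism from $\R^n$ onto the interior of $P_i$, and it extends smoothly to $X$ as the moment map.
\item[(T3)] With $h=\sum_ih_i$, the form $e^{-h}\Omega$ extends to a smooth positive volume form on $X$.
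\end{itemize}
We take $g_i=V_i(h_i)$ and $\mu_0=e^{-h}\Omega$. Then $dd^c(g_i+V_i(\phi_i))=L_{V_i}\omega_i$. Two volume forms on $X$ are proportional exactly when they have the same Ricci form, so the first equation in \eqref{eq:Path} is equivalent to
\begin{equation}
\label{eq:RicciPath}
\Ric\omega_i-sL_{V_i}\omega_i=t\sum_j\omega_j+(1-t)\sum_j\theta_j.
\end{equation}
In particular, the solutions of \eqref{eq:Path} at $t=1$ are the normalized potentials of the invariant solutions of \eqref{eq:Soliton}.

\subsection{Fixed points}
Fix $\gamma\in(0,1)$. We need two classical theorems.

\medskip\noindent
\emph{The Calabi-Yau theorem} (\cite{Yau}; see \cite[Chapter~5]{Joyce} for this form). Given a K\"ahler form $\theta$ and a real function $F\in C^{3,\gamma}(X)$, there are unique $\psi\in C^{5,\gamma}(X)$ and $c>0$ such that
$$ \theta+dd^c\psi>0,\qquad(\theta+dd^c\psi)^n=c\,e^F\mu_0,\qquad\int_X\psi\,\theta^n=0. $$
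If $F$ stays bounded in $C^{3,\gamma}$, then $\psi$ stays bounded in $C^{5,\gamma}$.

\medskip\noindent
\emph{The Leray-Schauder theorem} (\cite[Theorem~11.6]{GT}, after a translation). Let $\mathcal B$ be a Banach space and $(t,\phi)\mapsto T_t\phi$ a continuous map $[0,1]\times\mathcal B\to\mathcal B$ that takes bounded sets to relatively compact sets. If $T_0$ is constant and the set $\{(t,\phi):T_t\phi=\phi\}$ is bounded, then $T_1$ has a fixed point.

\begin{lemma}
\label{lemma:FixedPoint}
If the solutions of \eqref{eq:Path} with $t\in[0,1)$ are uniformly bounded in $C^{4,\gamma}(X)$, then \eqref{eq:Path} has a solution at $t=1$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the space of $k$-tuples of real invariant functions in $C^{4,\gamma}(X)$. Define $T_t\phi=(\psi_1,\ldots,\psi_k)$, where $\psi_i$ is given by the Calabi-Yau theorem with $\theta=\theta_i$ and
$$ F=F_i:=-s(g_i+V_i(\phi_i))-t\sum_j\phi_j\in C^{3,\gamma}(X). $$
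By uniqueness $\psi_i$ is invariant. Bounded sets are mapped to sets that are bounded in $C^{5,\gamma}$, hence relatively compact in $\mathcal B$. If $(t_m,\phi^m)\to(t,\phi)$, then every limit point of $T_{t_m}\phi^m$ solves the equations defining $T_t\phi$, so uniqueness gives continuity. Since $s(0)=0$, the map $T_0$ is constant.

A fixed point of $T_t$ is smooth by Schauder theory, because $\phi\in C^{m,\gamma}$ gives $F_i\in C^{m-1,\gamma}$ and hence $\phi\in C^{m+1,\gamma}$. So the fixed points are exactly the solutions of \eqref{eq:Path}. If $T_1$ had no fixed point, the set $\{(t,\phi):T_t\phi=\phi\}$ would be bounded by assumption, contradicting the Leray-Schauder theorem.
\end{proof}

\subsection{Higher order estimates}
Let $\omega$ and $\theta$ be K\"ahler forms on $X$. Viewing real $(1,1)$-forms as Hermitian matrices, write $\tr_\omega\eta=\tr(\omega^{-1}\eta)$, $\langle\eta,\theta\rangle_\omega=\tr(\omega^{-1}\eta\,\omega^{-1}\theta)$ and $\Delta_\omega=\tr_\omega dd^c$. The \emph{Chern-Lu inequality} (\cite{Lu}; see \cite[Proposition~7.1]{Rub14}) states that $S=\tr_\omega\theta$ satisfies
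\begin{equation}
\label{eq:ChernLu}
\Delta_\omega\log S\geq\frac{\langle\Ric\omega,\theta\rangle_\omega}{S}-BS,
\end{equation}
where $B\geq0$ depends only on the curvature of $\theta$.

\begin{lemma}
\label{lemma:Laplacian}
On any set of solutions of \eqref{eq:Path} that is bounded in $C^0(X)$ we have $C^{-1}\theta_i\leq\omega_i\leq C\theta_i$.
\end{lemma}
\begin{proof}
Fix $i$ and drop it from the notation. By (T2), $|V(\phi)|\leq C$. By \eqref{eq:RicciPath}, $\Ric\omega\geq sL_V\omega$. Differentiating $S=\tr(\omega^{-1}\theta)$ along $V$ gives
$$ \langle L_V\omega,\theta\rangle_\omega=\tr_\omega(L_V\theta)-V(S)\geq-CS-V(S). $$
Thus \eqref{eq:ChernLu} yields $(\Delta_\omega+sV)\log S\geq-C-BS$. Since $\Delta_\omega\phi=n-S$, the function $Q=\log S-(B+1)\phi$ satisfies
$$ (\Delta_\omega+sV)Q\geq S-C. $$
Hence $S\leq C$ at a maximum point of $Q$. As $\phi$ is bounded, $S\leq C$ everywhere, so $\omega\geq C^{-1}\theta$.

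The exponent in \eqref{eq:Path} is bounded, and integrating that equation bounds $|\log c_i|$. So $\omega^n\leq C\theta^n$, which together with $\omega\geq C^{-1}\theta$ gives $\omega\leq C\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Reduction}]
Consider the solutions with $t<1$. By Lemma~\ref{lemma:Laplacian}, $\Delta_{\theta_i}\phi_i$ is bounded, so $\phi_i$ is bounded in $C^{1,\gamma}$ by linear elliptic theory. By \eqref{eq:Path}, $\log(\omega_i^n/\theta_i^n)$ is then bounded in $C^{0,\gamma}$. The Evans-Krylov type estimate of \cite{Wang} says that this bound, together with bounds on $\phi_i$ and $\Delta_{\theta_i}\phi_i$, gives a bound on $\phi_i$ in $C^{2,\beta}$ for some uniform $\beta>0$. Differentiating \eqref{eq:Path} and applying the Schauder estimates bounds all higher derivatives. Lemma~\ref{lemma:FixedPoint} now gives a solution at $t=1$, and by \eqref{eq:RicciPath} the forms $\omega_i$ solve \eqref{eq:Soliton}.
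\end{proof}

\section{$C^0$-estimates}
\label{sec:C0}
Let $(\phi_i)$ be a solution of \eqref{eq:Path} at some $t\in[0,1]$. On $\R^n$ define
$$ f_i=h_i+\phi_i,\qquad w=t\sum_if_i+(1-t)h+c,\qquad d\mu=e^{-w}dx. $$
By (T1),
\begin{equation}
\label{eq:hGrowth}
h(x)-h(0)\geq r|x|-C.
\end{equation}
Since $w-h$ is a bounded function, $e^{-w}$ decays exponentially, and we choose the constant $c$ so that $\mu$ is a probability measure. By (T2), $w$ is strictly convex and $\nabla w$ takes values in $P$, so $|\nabla w|\leq R$. Let $x_w$ be the minimum point of $w$. The gradient of $e^{-w}$ and the divergence of $(x-x_w)e^{-w}$ both have integral zero, that is,
\begin{equation}
\label{eq:Parts}
\int\nabla w\,d\mu=0,\qquad\int\langle\nabla w,x-x_w\rangle\,d\mu=n.
\end{equation}

On the open orbit, \eqref{eq:Path} reads
$$ e^{s\langle V_i,\nabla f_i\rangle}\det D^2f_i=\Vol_{sV_i}(P_i)\,e^{-w}, $$
where the constant is identified by integrating and substituting $p=\nabla f_i(x)$. Boundedness of $P_i$ and the same substitution give
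\begin{equation}
\label{eq:RealMA}
C^{-1}e^{-w}\leq\det D^2f_i\leq Ce^{-w},\qquad\int\nabla f_i\,d\mu=\mathcal A_{P_i}(sV_i).
\end{equation}
The $C^0$-estimate uses the equation only through \eqref{eq:RealMA}.

\subsection{Estimates}
\label{sec:Estimates}
\begin{lemma}
\label{lemma:Growth}
For every $y\in\R^n$,
$$ w(x_w+y)\geq w(x_w)-n+\frac12\int|\langle\nabla w,y\rangle|\,d\mu. $$
\end{lemma}
\begin{proof}
The graph of $w$ lies above its tangent plane at any point $x$, and $w(x)\geq w(x_w)$. Therefore
$$ \langle\nabla w(x),y\rangle\leq\big[w(x_w+y)-w(x_w)\big]+\langle\nabla w(x),x-x_w\rangle. $$
Both terms on the right are nonnegative, so we may replace the left hand side by its positive part. Now integrate in $x$ against $\mu$ and use \eqref{eq:Parts}. The last term contributes $n$. The function $\langle\nabla w,y\rangle$ has mean zero, so its positive part has integral $\frac12\int|\langle\nabla w,y\rangle|\,d\mu$.
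\end{proof}

\begin{lemma}
\label{lemma:ControlOfW}
Assume \eqref{eq:Condition}. There are $\epsilon>0$ and $C$ such that $w(x)\geq\epsilon|x|-C$ for all solutions with $t\in[0,1)$.
\end{lemma}
\begin{proof}
Since $|\nabla w|\leq R$, we have $1=\int e^{-w}dx\geq e^{-w(x_w)}\int e^{-R|x|}dx$. Hence $w\geq-C$. If $t\leq t_0$ this already suffices, because \eqref{eq:hGrowth} and the choice of $t_0$ give
$$ w(x)-w(0)\geq(1-t)r|x|-tR|x|-C\geq\frac r2|x|-C. $$
From now on $t_0\leq t<1$, so that $s=1$.

\paragraph{Step 1: $w$ grows linearly away from $x_w$.}
We have $D^2w\geq t_0D^2f_1$, so $e^{-w}\leq C\det D^2w$ by \eqref{eq:RealMA}. For a unit vector $v$ and $\delta>0$, the substitution $p=\nabla w(x)$ gives
$$ \mu\{|\langle\nabla w,v\rangle|\leq\delta\}\leq C\Vol\{p\in P:|\langle p,v\rangle|\leq\delta\}\leq C\delta. $$
Fix $\delta$ so that the right hand side is $1/2$. Then $\int|\langle\nabla w,v\rangle|\,d\mu\geq\delta/2$ for all unit vectors $v$, and Lemma~\ref{lemma:Growth} gives
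\begin{equation}
\label{eq:wGrowth}
w(x)\geq\frac\delta4|x-x_w|-C.
\end{equation}
In particular $\int|x-x_w|\,d\mu\leq C$.

\paragraph{Step 2: $x_w$ stays bounded.}
By \eqref{eq:RealMA} and \eqref{eq:Condition}, $\sum_i\nabla f_i$ has $\mu$-mean zero. So does $\nabla w$, and since $t<1$, so does $\nabla h$. Convexity and \eqref{eq:hGrowth} give $\langle\nabla h(x),x\rangle\geq h(x)-h(0)\geq r|x|-C$. Hence
$$ r\int|x|\,d\mu-C\leq\int\langle\nabla h,x\rangle\,d\mu=\int\langle\nabla h,x-x_w\rangle\,d\mu\leq R\int|x-x_w|\,d\mu\leq C. $$
Thus $|x_w|\leq\int|x|\,d\mu+\int|x-x_w|\,d\mu\leq C$, and the lemma follows from \eqref{eq:wGrowth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C0}]
Let $u_i$ be the Legendre transform of $f_i$, considered on the interior of $P_i$. By (T1) and (T2) it is a bounded smooth function, and $\nabla u_i$ is the inverse of $\nabla f_i$. By \eqref{eq:RealMA} and Lemma~\ref{lemma:ControlOfW},
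$$ \int_{P_i}|\nabla u_i|^{n+1}dp=\int_{\R^n}|x|^{n+1}\det D^2f_i\,dx\leq C\int_{\R^n}|x|^{n+1}e^{-\epsilon|x|}dx\leq C. $$
Morrey's inequality on a bounded convex domain (see \cite[Lemma~7.16]{GT} and apply H\"older's inequality) gives
$$ \sup u_i-\inf u_i\leq C\|\nabla u_i\|_{L^{n+1}(P_i)}\leq C. $$
Since $f_i(x)=\sup_p(\langle p,x\rangle-u_i(p))$, we have $-\sup u_i\leq f_i-\rho_i\leq-\inf u_i$. By (T1), the oscillation of $\phi_i=f_i-h_i$ is therefore uniformly bounded. As $\int_X\phi_i\,\theta_i^n=0$, so is $\sup_X|\phi_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Soliton}]
If \eqref{eq:Condition} holds, apply Theorems~\ref{thm:C0} and~\ref{thm:Reduction}. Conversely, an invariant solution of \eqref{eq:Soliton} gives a solution of \eqref{eq:Path} at $t=1$. Then \eqref{eq:Parts} and \eqref{eq:RealMA} show that $0=\int\nabla w\,d\mu=\sum_i\mathcal A_{P_i}(V_i)$.
\end{proof}

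\subsection{Toric test configurations and proof of Theorem~\ref{thm:cYTD}}
\label{sec:TestConfigurations}
We recall the definition from \cite{HWN}. Suppose $\alpha_i=c_1(L_i)$ for $\Q$-line bundles $L_i$. A test configuration for $(\alpha_i)$ consists of test configurations $(\mathcal X,\mathcal L_i)$ for the pairs $(X,L_i)$, with a common normal total space $\mathcal X\to\C$, such that $\mathcal L=\sum_i\mathcal L_i$ gives a test configuration for $(X,-K_X)$. Its Donaldson-Futaki invariant $\DF$ is the weight of $\C^*$ on the central fiber of
\begin{equation}
\label{eq:DF}
-\sum_i\frac{\langle\mathcal L_i,\ldots,\mathcal L_i\rangle}{(n+1)L_i^n}+\frac{\langle\mathcal L+K_{\mathcal X/\C},\mathcal L,\ldots,\mathcal L\rangle}{(-K_X)^n},
\end{equation}
where the brackets are Deligne pairings. The decomposition is K-polystable if $\DF\geq0$ for all test configurations, with equality exactly when $\mathcal X\cong X\times\C$.

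\begin{proof}[Proof of Theorem~\ref{thm:cYTD}]
The implication (c)$\Rightarrow$(a) is Theorem~\ref{thm:Soliton} with all $V_i=0$. The implication (a)$\Rightarrow$(b) is \cite[Theorem~1.15]{HWN} (Theorem~D in the arXiv version).

\paragraph{(b)$\Rightarrow$(c).}
As in \cite{Hultgren}, we test against product configurations. Choose the $a_{il}$ rational, so that $L_i=\sum_la_{il}D_l$ is a linearized $\Q$-line bundle. For sufficiently divisible $m$, the monomials $z^p$ with $p\in mP_i\cap\Z^n$ form a basis of $H^0(X,mL_i)$. Given $V\in\Z^n$, let $\mathcal X=X\times\C$ and $\mathcal L_i=L_i\times\C$, with $\C^*$ acting on $X$ and $L_i$ through the one parameter subgroup that gives $z^p$ the weight $-\langle V,p\rangle$.

Since $\sum_ia_{il}=1$, the bundle $\mathcal L+K_{\mathcal X/\C}$ is equivariantly trivial, and the last term of \eqref{eq:DF} has weight zero. The weight of $\det H^0(X,mL_i)$ is
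$$ -\sum_{p\in mP_i\cap\Z^n}\langle V,p\rangle=-m^{n+1}\int_{P_i}\langle V,p\rangle\,dp+O(m^n). $$
By the Knudsen-Mumford expansion (see \cite{PRS}), the weight of $\langle\mathcal L_i,\ldots,\mathcal L_i\rangle$ is $(n+1)!$ times the coefficient of $m^{n+1}$ here. As $L_i^n=n!\Vol(P_i)$, we get
$$ \DF=\Big\langle V,\sum_ib(P_i)\Big\rangle. $$
This is nonnegative for all $V\in\Z^n$ only if (c) holds. (Both sides are continuous in the $a_{il}$, so the argument remains valid if the Deligne pairings in \eqref{eq:DF} are extended multilinearly to real classes.)

\paragraph{(a)$\Rightarrow$(c), for arbitrary real classes.}
This is the usual Futaki invariant argument; compare \cite{FZ}. Let $V$ be a toric vector field. For $\phi\in C^\infty(X)$, not necessarily invariant, put $\omega=\theta_i+dd^c\phi$ and $H=V(h_i+\phi)$. Then $H$ is a smooth complex valued function on $X$ with $dd^cH=L_V\omega$. The derivative of $\int_XH\omega^n$ with respect to $\phi$, in a direction $\eta$, is
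$$ \int_XV(\eta)\,\omega^n+n\int_XH\,dd^c\eta\wedge\omega^{n-1}=\int_XL_V(\eta\,\omega^n)=0, $$
by integration by parts and Stokes' theorem. We may therefore evaluate at $\phi=0$, where the substitution $p=\nabla h_i(x)$ gives
$$ \frac{\int_XH\omega^n}{\int_X\omega^n}=\langle V,b(P_i)\rangle. $$
Now suppose the forms $\omega_i=\theta_i+dd^c\phi_i$ solve \eqref{eq:cKE}. Comparing Ricci forms shows that the probability measures $\omega_i^n/\int_X\omega_i^n$ all equal $\nu=c\,e^{-\sum_j(h_j+\phi_j)}\Omega$ for some $c>0$. Since $L_V\Omega=0$,
$$ 0=-\int_XL_V\nu=\sum_i\int_XV(h_i+\phi_i)\,\nu=\Big\langle V,\sum_ib(P_i)\Big\rangle. $$
As $V$ is arbitrary, (c) follows.
\end{proof}

\end{document}
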